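\documentclass[onecolumn,amsmath,amssymb,10pt,aps]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathbb{F}}
\def\<{\langle}
\def\>{\rangle}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Remark}{Remark}

\begin{document}

\title{Divisibility and negative decoherence rates in quantum dynamics from symmetric measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dynamical maps that Siudzi\'nska constructed from symmetric measurements. We show that one inequality for the ordered coefficients of the generator guarantees $k$-divisibility. It contains her sufficient conditions for P- and CP-divisibility, and it is optimal for several families of measurements. For generalized Pauli maps in dimensions $d=3,4$, we find necessary and sufficient conditions for P-divisibility and prove that it coincides with D-divisibility. These two properties differ in every odd prime power dimension $d\geq5$. Previous P-divisibility criteria allow at most half of the $d+1$ rates to be negative. We prove that all but two of them can be negative at all times $t>0$ if and only if $d$ is prime, and that all but $o(d)$ can be negative in odd prime power dimensions.
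\end{abstract}

\maketitle

\section{Introduction}

Memory effects in open quantum systems are commonly classified by the propagators $V(t,s)$ of a dynamical map, $\Lambda(t)=V(t,s)\Lambda(s)$. The map is $k$-divisible if all its propagators are $k$-positive \cite{CM}. For a $d$-level system, $k=d$ gives CP-divisible (Markovian) evolution \cite{RHP}, and $k=1$ gives P-divisible evolution. Between them lie the D-divisible maps, whose propagators are sums of completely positive and completely copositive maps \cite{Szcz}. P-divisibility is compatible with negative decoherence rates, even with a rate that is negative at all times $t>0$ \cite{Hall}. Beyond qubits, it is hard to decide how much negativity is allowed.

A standard test case is provided by the generalized Pauli maps \cite{NR,CS}, whose generators have one rate for each of $d+1$ mutually unbiased bases (MUBs). Siudzi\'nska \cite{Source} extended them to arbitrary symmetric measurements and derived sufficient conditions for P-, D-, and CP-divisibility. Further sufficient conditions for D-divisibility were given by Siudzi\'nska and Szczygielski \cite{SS}, who point out that the known qudit conditions are only necessary or only sufficient. Recently, Chru\'sci\'nski and Mukhamedov \cite{CMu} found the exact P-divisibility threshold when all rates but one coincide. The criteria of refs.~\cite{CS,SC,Source,SS} admit at most $(d+1)/2$ negative rates. Without the requirement of P-divisibility, $d-1$ rates can be permanently negative \cite{SC}, and this is the maximum \cite{LXWZ}.

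In this paper, we strengthen these results in three ways. First, we derive a $k$-divisibility criterion for all symmetric measurements that contains the P- and CP-divisibility criteria of ref.~\cite{Source} (Theorem 1). Second, we determine all P-divisible and all D-divisible generalized Pauli maps for qutrits and ququarts (Theorem 2). Third, we show that the restriction to half of the rates is far from necessary. In prime dimensions, P-divisible maps attain the maximum $d-1$, and along odd prime powers the attainable fraction of negative rates tends to one (Theorem 3).

In the following sections, we recall the generators, derive the general criteria, and apply them to MUBs and to two other measurements. The longer proofs are collected in the appendices.

\section{Symmetric measurements}

An $(N,M)$-POVM \cite{NM} consists of $N$ measurements $\{E_{\alpha,\ell};\,\ell=1,\ldots,M\}$ on $\mathbb{C}^d$ with $\Tr E_{\alpha,\ell}=d/M$ and
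\begin{equation}
\Tr E_{\alpha,\ell}^2=x,\qquad \Tr(E_{\alpha,\ell}E_{\alpha,\ell'})=y\quad(\ell\neq\ell'),\qquad
\Tr(E_{\alpha,\ell}E_{\beta,\ell'})=\frac{d}{M^2}\quad(\alpha\neq\beta).
\end{equation}
Here $x+(M-1)y=d/M$. We assume informational completeness, so that $N(M-1)=d^2-1$, and use the parameter
\begin{equation}
c=\frac Md(x-y)\in(0,1].
\end{equation}
For each $\alpha$, the operators $E_{\alpha,\ell}-\I/M$ form a regular simplex in a real subspace $V_\alpha$ of dimension $M-1$. These subspaces are an orthogonal decomposition of the traceless Hermitian operators. Let $\mathcal{G}_\alpha$ be an orthonormal basis of $V_\alpha$, and let $\mathcal{D}[X]=\I\,\Tr X/d$. The channels of ref.~\cite{Source} read
\begin{equation}\label{Phi}
\Phi_\alpha[X]=\frac Md\sum_{\ell}E_{\alpha,\ell}\Tr(E_{\alpha,\ell}X)
=\mathcal{D}[X]+c\sum_{G\in\mathcal{G}_\alpha}G\,\Tr(GX),\qquad
\sum_\alpha\Phi_\alpha=(N-c)\mathcal{D}+c\,\id.
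\end{equation}
We consider the time-local generators
\begin{equation}\label{gen}
\mathcal{L}(t)=\sum_{\alpha=1}^N\gamma_\alpha(t)(\Phi_\alpha-\id)
\end{equation}
with continuous real coefficients. They commute at different times, so $V(t,s)=\exp\int_s^t\mathcal{L}(\tau)\,\mathrm{d}\tau$ and $\Lambda(t)=V(t,0)$. Divisibility refers to the propagators only. Whenever we assert that a dynamical map exists, we also verify that $\Lambda(t)$ is completely positive. All conditions on the coefficients are understood to hold at every time, and $\gamma_{(1)}\leq\ldots\leq\gamma_{(N)}$ denotes their increasing rearrangement at that time.

\section{Non-Markovianity criteria}

For an operator $K$ with $\Tr K^\dagger K=1$, define
\begin{equation}\label{w}
w_\alpha(K)=M\sum_\ell\Tr(K^\dagger E_{\alpha,\ell}KE_{\alpha,\ell})
=1+cd\sum_{G\in\mathcal{G}_\alpha}\Tr(K^\dagger GKG).
\end{equation}
If $K=|\phi\>\<\psi|$, then $w_\alpha=M\sum_\ell\<\psi|E_{\alpha,\ell}|\psi\>\<\phi|E_{\alpha,\ell}|\phi\>$ measures the overlap of two outcome distributions. Our starting point is Kossakowski's theorem \cite{Kos}: a Hermiticity-preserving, trace-annihilating map $\mathcal{L}$ generates a positive semigroup if and only if $\<\phi|\mathcal{L}[|\psi\>\<\psi|]|\phi\>\geq0$ for all $\psi\perp\phi$.

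\begin{Lemma}
The map $\Lambda(t)$ is $k$-divisible if and only if $\sum_\alpha\gamma_\alpha w_\alpha(K)\geq0$ for all traceless $K$ of rank at most $k$ with $\Tr K^\dagger K=1$.
\end{Lemma}

\begin{proof}
For $\psi=\sum_{i=1}^k|i\>\otimes\psi_i$ and $\phi=\sum_{i=1}^k|i\>\otimes\phi_i$, put $K=\sum_i|\phi_i\>\<\psi_i|$. Every operator of rank at most $k$ has this form, and $\Tr K=\<\psi|\phi\>$. If $K$ is traceless and normalized, then $\<\phi|(\id_k\otimes\mathcal{L})[|\psi\>\<\psi|]|\phi\>=\sum_\alpha\gamma_\alpha w_\alpha(K)/d$. Sufficiency follows from Kossakowski's theorem for $\id_k\otimes\int_s^t\mathcal{L}$. Necessity follows by differentiating $V(t,s)$ at $t=s$.
\end{proof}

\begin{Theorem}
For $1\leq k\leq d$ and $j=0,\ldots,N$, let
\begin{equation}\label{h}
h_j=\min\Big\{jM,\ j+\frac c2(dk-2),\ N-c\Big\}.
\end{equation}
The map $\Lambda(t)$ is $k$-divisible if
\begin{equation}\label{crit}
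C\equiv\sum_{j=1}^N(h_j-h_{j-1})\gamma_{(j)}\geq0.
\end{equation}
\end{Theorem}

\begin{proof}
Take $K$ as in Lemma 1. Since $0\leq E_{\alpha,\ell}\leq\I$, we have $0\leq w_\alpha\leq M$. The superoperator $X\mapsto K^\dagger XK$ has trace $|\Tr K|^2=0$ and trace norm $\|K\|_1^2\leq k$. In the orthonormal basis formed by $\I/\sqrt d$ and all $\mathcal{G}_\alpha$, its diagonal entries are $1/d$ and $\Tr(K^\dagger GKG)$. The sum of their absolute values does not exceed the trace norm. Therefore,
\begin{equation}\label{sumrule}
\sum_\alpha w_\alpha=N-c,\qquad \sum_\alpha|w_\alpha-1|\leq c(dk-1).
\end{equation}
The positive parts of $w_\alpha-1$ thus add up to at most $c(dk-2)/2$. Consequently, any $j$ of the numbers $w_\alpha$ add up to at most $h_j$. Let $w_{(i)}$ be the number that belongs to $\gamma_{(i)}$. As $h_0=0$ and $h_N=N-c$, summation by parts gives
\begin{equation}\label{abel}
\sum_\alpha\gamma_\alpha w_\alpha=C+\sum_{j=1}^{N-1}(\gamma_{(j+1)}-\gamma_{(j)})\Big(h_j-\sum_{i\leq j}w_{(i)}\Big)\geq C.
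\end{equation}
\end{proof}

The trace norm estimate is the one behind the realignment criterion for the Schmidt number \cite{JK,WF}. For related $k$-positive maps, see ref.~\cite{kpos}.

\begin{Remark}
Theorem 1 contains Propositions 2 and 3 of ref.~\cite{Source}. The weights $h_j-h_{j-1}$ lie in $[0,M]$ and add up to $N-c$. Hence, eq.~(\ref{crit}) holds for $\gamma_\alpha\geq0$, and also for $\gamma_\alpha=\sum_\beta\zeta_\beta-(N-c)\zeta_\alpha/M$ with $\zeta_\alpha\geq0$. For $k=d$, these are the two cases of Proposition 2 there. Next, let $k=1$, let $L$ coefficients be at least $-1$, and let the others be at least $\Gamma>0$. Since $h_L\leq L+c(d-2)/2$, eq.~(\ref{crit}) holds if
\begin{equation}
2(N-L)>cd,\qquad \Gamma\geq\frac{2L+c(d-2)}{2(N-L)-cd}.
\end{equation}
This is Proposition 3 there, except that we do not need $\Gamma\geq1$ when the fraction is smaller than one.
\end{Remark}

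In several cases, no better criterion can be stated in terms of $d$, $N$, $M$, and $c$ alone.

\begin{Proposition}
Assume one of the following:
(i) $k=1$, $N\geq2$, and $c\leq1/[(d-1)(M-1)]$;
(ii) $k=1$, $M=d=2^n$, and $c=1$;
(iii) $k=2^m\leq d=2^n$, $M=2$, and $c=1$.
If eq.~(\ref{crit}) fails at some time, then there is an $(N,M)$-POVM with these parameters for which $\Lambda(t)$ is not $k$-divisible.
\end{Proposition}

The proof is in Appendix A. For a fixed measurement, we can also decide which signs of the coefficients are possible. A measurement \emph{distinguishes} two pure states if their outcome distributions have disjoint supports. We call a set $S$ of measurements \emph{overlapping} if no pair of pure states is distinguished by every member of $S$. By compactness, this means that
\begin{equation}
\delta_S=\min_{\|\psi\|=\|\phi\|=1}\ \sum_{\alpha\in S}w_\alpha(|\phi\>\<\psi|)>0.
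\end{equation}

\begin{Proposition}
If $\Lambda(t)$ is P-divisible, then at each time the set $\{\alpha:\gamma_\alpha\geq0\}$ is overlapping. Conversely, if $S$ is overlapping, $\gamma_\alpha=1$ on $S$, and $\gamma_\alpha\geq-\delta_S/(N-c)$ elsewhere, then $\Lambda(t)$ is P-divisible.
\end{Proposition}

\begin{proof}
If $S=\{\alpha:\gamma_\alpha\geq0\}$ is not overlapping, then there is a pair $\psi,\phi$ with $w_\alpha=0$ on $S$. States distinguished by a measurement are orthogonal, and for empty $S$ we take any orthogonal pair. Since $w_\alpha\geq0$ and $\sum_\alpha w_\alpha=N-c>0$, we get $\sum_\alpha\gamma_\alpha w_\alpha<0$, contrary to Lemma 1. In the converse statement, $\sum_\alpha\gamma_\alpha w_\alpha\geq\delta_S-\delta_S=0$ for every orthogonal pair.
\end{proof}

\section{Generalized Pauli dynamical maps}

Complete sets of MUBs correspond to $N=d+1$, $M=d$, and $c=1$. Each $\gamma_\alpha$ then represents $d-1$ equal canonical decoherence rates. We use the standard bases in dimension $d=p^n$ \cite{WoF}, labelled by $\alpha\in\F_d\cup\{\infty\}$, where $\alpha=\infty$ is the computational basis. For odd $p$, the remaining bases consist of the vectors
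\begin{equation}\label{MUB}
e_{\alpha,b}=\frac1{\sqrt d}\sum_{u\in\F_d}\chi(\alpha u^2+bu)|u\>,\qquad b\in\F_d,
\end{equation}
where $\chi(u)=\omega^{\mathrm{tr}\,u}$, $\omega=e^{2\pi i/p}$, and $\mathrm{tr}$ is the field trace. For $p=2$, the bases are joint eigenbases of commuting Pauli operators, and for $\alpha\neq\infty$ their components are $d^{-1/2}i^{Q_\alpha(u)}(-1)^{b\cdot u}$ with integer-valued $Q_\alpha$. In both cases, Clifford unitaries permute the bases as $SL_2(\F_d)$ permutes the projective line \cite{GHW}. This action is 2-transitive, and for $d=4$ it is 3-transitive.

If $k\geq2$, then $k$-divisibility is equivalent to $\gamma_\alpha\geq0$ for all $\alpha$. Indeed, the normalized difference $K$ of two projectors from the basis $\alpha$ has $w_\alpha=d$, so all other $w_\beta$ vanish. It remains to study P- and D-divisibility.

\subsection{Exact divisibility conditions}

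For $k=1$, the weights in Theorem 1 are
\begin{equation}\label{weights}
\Big(\frac d2,\underbrace{1,\ldots,1}_{d/2},0,\ldots,0\Big)\quad\text{for even }d,\qquad
\Big(\frac d2,\underbrace{1,\ldots,1}_{(d-1)/2},\frac12,0,\ldots,0\Big)\quad\text{for odd }d.
\end{equation}
For $d=2$, this reproduces the exact qubit condition $\gamma_{(1)}+\gamma_{(2)}\geq0$. The next two dimensions can be solved completely.

\begin{Theorem}
For $d=3$ and $d=4$, a generalized Pauli map is P-divisible if and only if it is D-divisible. This happens exactly when
\begin{align}
\sum_{\alpha}\gamma_\alpha&\geq\Big(\sum_\alpha\gamma_\alpha^2\Big)^{1/2}&&(d=3),\label{d3}\\
2\gamma_{(1)}+\gamma_{(2)}+\gamma_{(3)}&\geq0&&(d=4).\label{d4}
\end{align}
In every odd prime power dimension $d\geq5$, there is a P-divisible generalized Pauli dynamical map that is not D-divisible.
\end{Theorem}

For the proof, see Appendix B. The square of eq.~(\ref{d3}) appears in ref.~\cite{Source} as a sufficient condition, where $\sum_\alpha\gamma_\alpha\geq0$ has to be added. Its necessity shows that the threshold $\gamma\geq2+\sqrt3$ found there for the rates $(\gamma,\gamma,-1,-1)$ is exact. For $d=4$, the rates $(-2,-1,5,5,5)$ are D-divisible by eq.~(\ref{d4}). They are missed by the P-divisibility criterion of ref.~\cite{Source} and by the D-divisibility criterion of ref.~\cite{SS}. In these two dimensions, the extreme values of unweighted sums of the $w_\alpha/d$ agree with the separability bounds of Bae, Hiesmayr, and McNulty \cite{BHM}.

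\subsection{Number of negative rates}

Let $\nu(d)$ be the smallest size of an overlapping set of standard bases. By Proposition 2, a P-divisible map never has more than $d+1-\nu(d)$ negative rates. This number is attained by a generalization of the eternally non-Markovian qubit evolution \cite{Hall}.

\begin{Proposition}
Let $S$ be an overlapping set of bases, and let $0<\epsilon\leq\min\{1,\delta_S\}/d$. The rates
\begin{equation}
\gamma_\alpha(t)=1\quad(\alpha\in S),\qquad \gamma_\alpha(t)=-\epsilon\tanh t\quad(\alpha\notin S)
\end{equation}
generate a completely positive, P-divisible dynamical map.
\end{Proposition}

\begin{proof}
P-divisibility follows from Proposition 2. Put $m=|S|$ and $L=d+1-m$, and assume $L\geq1$, as otherwise there is nothing to prove. A single basis is not overlapping, so $m\geq2$. The eigenvalues of $\Lambda(t)$ on $V_\alpha$ are
\begin{equation}
\lambda=e^{-(m-1)t}(\cosh t)^{L\epsilon}\quad(\alpha\in S),\qquad
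\lambda'=e^{-mt}(\cosh t)^{(L-1)\epsilon}\leq\lambda\quad(\alpha\notin S).
\end{equation}
Complete positivity is equivalent to $-1/(d-1)\leq\sum_\alpha\lambda_\alpha\leq1+d\min_\alpha\lambda_\alpha$ \cite{NR}, which here means $m\lambda\leq1+(m-1)\lambda'$. Since $L\epsilon\leq1$ and $\lambda'\geq e^{-mt}$, it suffices that $m\cosh t\leq e^{(m-1)t}+(m-1)e^{-t}$. This follows by comparing the Taylor coefficients.
\end{proof}

\begin{Theorem}
Let $d=p^n$.
\begin{enumerate}
\item[(i)] Every set of at least $2d/p$ standard bases is overlapping, while some set of $d/p$ bases is not.
\item[(ii)] We have $\nu(d)=2$ if and only if $d$ is prime.
\item[(iii)] If $p$ is odd, then $\nu(d)\leq12n\,[(p+1)/2]^n$. If $p>2n$, then also $\nu(d)\leq(2n)^n$.
\end{enumerate}
In particular, $\nu(d)/d\leq\min\{2/p,\,12n(2/3)^n\}$ tends to zero as $d\to\infty$ through odd prime powers.
\end{Theorem}

The proof is given in Appendix C. In prime dimensions, a P-divisible evolution can therefore have $(d-1)^2$ of its $d^2-1$ canonical rates negative for all $t>0$. For fixed $n$, only a bounded number of the $\gamma_\alpha$ need to be positive, however large $p$ is.

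For $n=1$, part (i) also follows from Tao's support inequality \cite{Tao}; see ref.~\cite{FW} for its versions for MUBs. That inequality fails for $n\geq2$, and we use a reduction to characteristic $p$ instead. The idea of such a reduction goes back to proofs of Chebotar\"ev's theorem \cite{Tao,Frenkel}. A related cyclotomic reduction was recently used by Li \cite{Li} to bound the total support of a single state.

\section{Further examples}

\subsection{Mutually unbiased measurements}

Take $d=M=3$, $N=4$, and $x=5/9$, so that $c=1/3$. Theorem 1 with $k=3$ shows that the evolution is Markovian if
\begin{equation}
13\gamma_{(1)}+6\gamma_{(2)}+3\gamma_{(3)}\geq0.
\end{equation}
For the coefficients $(-a,1,1,1)$, this allows $a\leq9/13$, whereas Proposition 2 of ref.~\cite{Source} allows $a\leq2/9$. The explicit list of inequalities printed there for the Gell-Mann construction excludes all $a>0$. It conflicts with that proposition, and we do not use it.

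\subsection{Optimal $(15,2)$-POVM}

Let $E_{\sigma,\pm}=(\I\pm\sigma)/2$, where $\sigma$ runs over the fifteen two-qubit Pauli operators. For orthogonal states, $w_\sigma=1+\<\sigma\>_\psi\<\sigma\>_\phi$ and $\sum_\sigma w_\sigma=14$. Assign the coefficient $\gamma>0$ to two anticommuting operators $\sigma,\sigma'$, and $-1$ to all the others. Every state satisfies $\<\sigma\>^2+\<\sigma'\>^2\leq1$, so the Cauchy--Schwarz inequality gives $w_\sigma+w_{\sigma'}\geq1$. Equality holds for eigenvectors of $\sigma$ with opposite eigenvalues. By Lemma 1, P-divisibility is equivalent to $\gamma\geq13$. Thus, thirteen coefficients can be negative, compared with twelve in ref.~\cite{Source}. By Proposition 2, fourteen cannot.

\section{Conclusions}

In this paper, we replaced the known P- and CP-divisibility criteria for dynamics from symmetric measurements with one stronger inequality, valid for the whole hierarchy of $k$-divisibility. For generalized Pauli maps, we obtained a complete classification in dimensions three and four. We also showed that the admissible signs of the rates are determined by perfect state discrimination, which allows almost all rates to be negative in large odd dimensions.

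Several questions remain open. We do not have exact P-divisibility conditions for $d\geq5$. Theorem 3 concerns signs only and gives no lower bound on $\delta_S$, so the negative rates it provides may be very small. For $d=2^n\geq8$, we do not know whether $\nu(d)=o(d)$, or whether P- and D-divisibility differ. Finally, it would be interesting to close the factor of two in Theorem 3(i).

\appendix

\section{Optimality of the criterion}

It suffices to find a measurement and an operator $K$ as in Lemma 1 such that the $w_\alpha(K)$ are the weights $h_j-h_{j-1}$ in some order. After relabelling the measurements, we then have $\sum_\alpha\gamma_\alpha w_\alpha=C<0$.

(i) Here $c\leq1/(d-1)$, so the weights are $(1+c(d-2)/2,1,\ldots,1,1-cd/2)$. Take orthonormal $\psi,\phi$ and write their projectors as $\I/d+H_+\pm H_-$. The operators $H_\pm$ are traceless and orthogonal, with $\Tr H_+^2=(d-2)/(2d)$ and $\Tr H_-^2=1/2$. Choose the decomposition into subspaces $V_\alpha$ so that $H_+\in V_1$ and $H_-\in V_N$. For $K=|\phi\>\<\psi|$, eq.~(\ref{w}) becomes
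\begin{equation}
w_\alpha=1+cd\sum_{G\in\mathcal{G}_\alpha}\big[(\Tr GH_+)^2-(\Tr GH_-)^2\big],
\end{equation}
which gives the required weights. Put $E_{\alpha,\ell}=\I/M+H_{\alpha,\ell}$, where the $H_{\alpha,\ell}$ form a centred regular simplex in $V_\alpha$ with $\Tr H_{\alpha,\ell}^2=cd(M-1)/M^2$. The eigenvalues of a traceless Hermitian $H$ are at least $-[(d-1)\Tr H^2/d]^{1/2}$. Hence, the assumption on $c$ ensures $E_{\alpha,\ell}\geq0$, and we obtain an $(N,M)$-POVM with parameter $c$.

(ii) Take the standard bases and $\psi,\phi=(|u\>\pm|u'\>)/\sqrt2$ with $u\neq u'$. Then $w_\infty=d/2$. In any other basis, the ratio of the components $u$ and $u'$ is either $\pm1$ for all vectors or $\pm i$ for all vectors. These cases give $w_\alpha=0$ and $w_\alpha=1$, respectively. Since $\sum_\alpha w_\alpha=d$, each occurs $d/2$ times, in agreement with eq.~(\ref{weights}).

(iii) The weights consist of $dk/2-1$ twos, $dk/2$ zeros, and otherwise ones. Take $E_{\sigma,\pm}=(\I\pm\sigma)/2$ with the $n$-qubit Pauli operators $\sigma\neq\I$, so that $w_\sigma=1+\Tr(K^\dagger\sigma K\sigma)$. Let $P$ project the last $n-m$ qubits onto $|0\ldots0\>$, let $W$ be $\sigma_x$ on the first qubit, and put $K=WP/\sqrt k$. This operator is traceless and has rank $k$. The trace $\Tr(K^\dagger\sigma K\sigma)$ vanishes unless $\sigma$ commutes with $P$. In that case, it equals $1$ or $-1$ according to whether $\sigma$ commutes with $W$. There are $dk$ Pauli operators that commute with $P$, including the identity, and half of them commute with $W$. This gives the required weights.

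\section{P- and D-divisibility conditions}

Let $J[\Phi]=\sum_{u,u'}|u\>\<u'|\otimes\Phi[|u'\>\<u|]$. A map is completely copositive if and only if $J[\Phi]\geq0$, and it is completely positive if and only if the partial transpose of $J[\Phi]$ is positive. With $F$ the flip operator and $P_{\alpha,\ell}$ the projectors onto the basis vectors,
\begin{equation}
J[\id]=F,\qquad J[\mathcal{D}]=\frac{\I}d,\qquad
\Pi_\alpha\equiv J[\Phi_\alpha]=\sum_\ell P_{\alpha,\ell}\otimes P_{\alpha,\ell},\qquad \sum_\alpha\Pi_\alpha=\I+F.
\end{equation}
We use two elementary facts; compare ref.~\cite{Szcz}.

(a) If at each time $\sum_\alpha\gamma_\alpha\Phi_\alpha+a\,\id$ is decomposable for some real $a$, then $\Lambda(t)$ is D-divisible. Indeed, decomposable maps form a closed convex cone that is closed under composition. The exponential series shows that $e^{s\mathcal{L}(t)}$ is decomposable for $s\geq0$, and the propagators are limits of products of such maps.

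(b) If $\Lambda(t)$ is D-divisible, then $\sum_\alpha\gamma_\alpha\Tr(\tau\Pi_\alpha)\geq0$ for every state $\tau$ with positive partial transpose and $\Tr(\tau F)=0$. This follows by differentiating $\Tr(\tau J[V(t,s)])\geq0$ at $t=s$, where it vanishes.

For odd $d$, the unitary $|u,u'\>\mapsto|(u+u')/2,(u-u')/2\>$ sends $e_{\alpha,b}\otimes e_{\alpha,b}$ to $e_{2\alpha,2b}\otimes e_{2\alpha,0}$. Write $v_\alpha=e_{\alpha,0}$ and $v_\infty=|0\>$, and set $2\cdot\infty=\infty$. In the new coordinates,
\begin{equation}\label{coord}
\Pi_\alpha=\I\otimes|v_{2\alpha}\>\<v_{2\alpha}|,\qquad F=\I\otimes Z,\qquad\text{where}\quad Z|u\>=|{-u}\>.
\end{equation}

\emph{Qutrits.} Let $\psi=(|1\>-|2\>)/\sqrt2$. In each basis, $\psi$ has probability zero on $v_\alpha$ and probability $1/2$ on the other two vectors. All $v_\alpha$ thus lie in the plane $\psi^\perp$. For an orthonormal basis $\phi,\phi'$ of this plane,
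\begin{equation}
w_\alpha(|\phi\>\<\psi|)=\frac32\big(1-|\<v_\alpha|\phi\>|^2\big)=\frac32|\<v_\alpha|\phi'\>|^2.
\end{equation}
By Lemma 1, P-divisibility implies $B=\sum_\alpha\gamma_\alpha|v_\alpha\>\<v_\alpha|\geq0$. As $|\<v_\alpha|v_\beta\>|^2=1/3$ for $\alpha\neq\beta$, on the plane we have
\begin{equation}
\Tr B=\sum_\alpha\gamma_\alpha,\qquad \det B=\frac13\Big[\Big(\sum_\alpha\gamma_\alpha\Big)^2-\sum_\alpha\gamma_\alpha^2\Big].
\end{equation}
Hence, $B\geq0$ is equivalent to eq.~(\ref{d3}). Conversely, eq.~(\ref{d3}) is symmetric in the rates, so by eq.~(\ref{coord}) it implies $\sum_\alpha\gamma_\alpha\Pi_\alpha\geq0$. Fact (a) now gives D-divisibility, which in turn implies P-divisibility.

\emph{Ququarts.} Appendix A(ii) provides an orthogonal pair with $w=(2,1,1,0,0)$ in some order. An ordering is fixed by the positions of the two and of both ones. By 3-transitivity, every ordering occurs, and eq.~(\ref{d4}) is necessary for P-divisibility.

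Conversely, $(h_1,\ldots,h_5)=(2,3,4,4,4)$, and summation by parts gives
\begin{equation}
\sum_\alpha\gamma_\alpha\Phi_\alpha=\gamma_{(5)}\,\id+C\,\mathcal{D}+\sum_{j=1}^4(\gamma_{(j+1)}-\gamma_{(j)})\Psi_j,\qquad
\Psi_j=h_j\mathcal{D}-\sum_{i\leq j}\Phi_{(i)},
\end{equation}
where $C$ is the left-hand side of eq.~(\ref{d4}). By (a), it suffices to show that each $\Psi_j$ is decomposable up to a multiple of $\id$. For $j=3,4$, the map $\Psi_j+\id=\sum_{i>j}\Phi_{(i)}$ is completely positive. For $j=1$, let $P_s=(\I+F)/2$. Every $\Pi_\alpha$ projects onto a subspace of the symmetric subspace, so $J[\Psi_1+\id/2]=P_s-\Pi_{(1)}\geq0$.

For $j=2$, note that $\Pi_\alpha=\frac14\sum_\sigma\sigma\otimes\sigma$, where the sum runs over the four Pauli operators diagonal in the basis $\alpha$, including $\I$. All operators $\sigma\otimes\sigma$ commute. Hence, $\Theta=\Pi_{(1)}\Pi_{(2)}$ is a projector, and unbiasedness gives $\Tr\,\Theta=1$. Its marginal commutes with every Pauli operator, so $\Theta$ is a maximally entangled state. Now,
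\begin{equation}
J[\Psi_2+\id/2]=(P_s-\Pi_{(1)})(P_s-\Pi_{(2)})+(\I/4-\Theta).
\end{equation}
The first term is a projector. The second has positive partial transpose, because the partial transpose of $\Theta$ has eigenvalues $\pm1/4$. Therefore, $\Psi_2+\id/2$ is decomposable.

\emph{Odd $d\geq5$.} Take $\gamma^*_0=\gamma^*_\infty=-(d-2)$ and $\gamma^*_\alpha=d+2$ otherwise. Since $h_2=(d+2)/2$, these rates satisfy eq.~(\ref{crit}) for $k=1$ with equality. We show that they violate (b). In the coordinates of eq.~(\ref{coord}), let $\tau=(\I/d)\otimes\rho$ with
\begin{equation}
\rho=\frac{|v_0\>\<v_0|+|v_\infty\>\<v_\infty|+\theta\sqrt d\,\big(|v_0\>\<v_\infty|+|v_\infty\>\<v_0|\big)}{4(1+\theta)}+\frac{\I-Z}{2(d-1)},\qquad 0\leq\theta\leq\frac1{\sqrt d}.
\end{equation}
Both terms are positive and have trace $1/2$. They are supported on the eigenspaces $Z=1$ and $Z=-1$, respectively, so $\Tr(\tau F)=0$.

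As for all circulant states \cite{CK}, the partial transpose is block diagonal. In the original coordinates, its entry in row $(u,u')$ and column $(z,z')$ vanishes unless $u-u'=z-z'$. If both differences equal $2a$, the entry is $\rho(a+r,a-r)/d$ with $r=(u-z)/2$. Each block is a convolution on $\F_d$, so the eigenvalues multiplied by $d$ are
\begin{equation}
\sum_r\rho(a+r,a-r)\chi(br)=\frac{\delta_{a,0}+\delta_{b,0}+2\theta\,\mathrm{Re}\,\chi(ab)}{4(1+\theta)}+\frac{1-d\,\delta_{a,0}\delta_{b,0}}{2(d-1)},\qquad a,b\in\F_d.
\end{equation}
This expression vanishes at $a=b=0$ and is positive at the other points with $ab=0$. Since $\mathrm{Re}\,\chi\geq-\cos(\pi/p)$, it is non-negative everywhere if $\theta\cos(\pi/p)/(1+\theta)\leq1/(d-1)$. For $\theta=1/(d-2)$, this inequality is strict, and so is $\theta<1/\sqrt d$. We can therefore choose $\theta$ slightly larger than $1/(d-2)$. Then
\begin{equation}
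\Tr[\tau(\Pi_0+\Pi_\infty)]=\frac{1+1/d+2\theta}{2(1+\theta)}>\frac{d+2}{2d},
\end{equation}
because the middle expression increases with $\theta$ and equals the right-hand side at $\theta=1/(d-2)$. As $\sum_\alpha\Tr(\tau\Pi_\alpha)=1$, we get $\sum_\alpha\gamma^*_\alpha\Tr(\tau\Pi_\alpha)=d+2-2d\,\Tr[\tau(\Pi_0+\Pi_\infty)]<0$.

To obtain a dynamical map, take $\gamma_\alpha(t)=1-g(t)+g(t)\gamma^*_\alpha$. Here $0\leq g\leq1$ is continuous, $g(1)=1$, and $g$ vanishes outside a short interval around $t=1$. The condition in Lemma 1 is convex, so the evolution is P-divisible. Before the interval, $\Lambda(t)$ is a depolarizing channel whose Choi matrix has full rank for $t>0$. It stays completely positive during the interval if the latter is short enough, and the subsequent evolution is Markovian. By (b), this map is not D-divisible. Non-decomposable witnesses built from MUBs in a different way can be found in ref.~\cite{BBCHM}.

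\section{Overlapping sets of bases}

Let $p$ be odd. Fix a valuation ring $\mathcal{O}\subset\mathbb{C}$ whose maximal ideal $\mathfrak{m}$ contains $p$; such a ring exists by Chevalley's extension theorem. It contains all algebraic integers, and its residue field $\mathbb{K}$ contains $\F_d$. Let $U$ be the space of polynomials in $\mathbb{K}[t_0,\ldots,t_{n-1}]$ of degree at most $(p-1)/2$ in each variable. For $\alpha\in\F_d$, put $\hat\alpha=(\alpha,\alpha^p,\ldots,\alpha^{p^{n-1}})$.

\begin{Lemma}
For any two pure states, there are non-zero $A,A'\in U$ and a number $\mu\in\{(p-1)/2,(p+1)/2\}$ with the following properties. If the basis $\alpha\in\F_d$ distinguishes the states, then $f=AA'$ vanishes to order at least $\mu$ at $\hat\alpha$. If $\mu=(p-1)/2$, then $f$ has degree at most $p-2$ in some variable.
\end{Lemma}

\begin{proof}
\emph{Step 1: a ring of functions.} Let $T(u)$ be the $(d-1)$th root of unity that reduces to $u\in\F_d\setminus\{0\}$, and let $T(0)=0$. Choose $\varpi\in\mathfrak{m}$ with $\varpi^2=\omega-1$. For $l\in\{0,\ldots,p-1\}^n$, write $|l|=\sum_il_i$, $l!=\prod_il_i!$, and $T^l=T^{\sum_il_ip^i}$, with $T^0=1$. The functions $\xi_l=\varpi^{|l|}T^l$ form a basis of the complex functions on $\F_d$. Let $\mathcal{A}$ be their $\mathcal{O}$-span. They are monomials in the functions $\varpi T^{p^i}$, which satisfy $(\varpi T^{p^i})^p=\varpi^{p-1}\cdot\varpi T^{p^{i+1}}$, and $T^{p^n}=T$. Hence, $\mathcal{A}$ is a ring under pointwise multiplication, and
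\begin{equation}
\mathcal{A}/\mathfrak{m}\mathcal{A}\cong R=\mathbb{K}[X_0,\ldots,X_{n-1}]/(X_0^p,\ldots,X_{n-1}^p),\qquad \xi_l\mapsto X^l.
\end{equation}

Stickelberger's congruence \cite[Ch.~11]{BEW} states that
\begin{equation}
(\omega-1)^{-|l|}\sum_{u\neq0}\chi(u)T(u)^{-l}\equiv-\frac1{l!}\pmod{\mathfrak{m}}\qquad\text{for }0<|l|<n(p-1).
\end{equation}
As in Ax's argument \cite{Ax}, Fourier inversion on the multiplicative group gives
\begin{equation}
\chi(u)=\sum_l\eta_l\,\varpi^{2|l|}\,T(u)^l,\qquad \eta_l\in\mathcal{O},\qquad \eta_l\equiv\frac1{l!}\pmod{\mathfrak{m}}.
\end{equation}
The two extreme coefficients of $T^l$ are $1$ and $-d/(d-1)$. They obey the same congruence, because $(\omega-1)^{p-1}/p\equiv-1\equiv(p-1)!$. It follows that
\begin{equation}\label{exp}
\chi(bu)=\sum_l\eta_l\,\xi_l(b)\,\xi_l(u),\qquad \chi(\alpha u^2)=\sum_l\eta_l\,T(\alpha)^l\,\xi_l(u)^2.
\end{equation}
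In particular, the function $u\mapsto\chi(\alpha u^2)$ lies in $\mathcal{A}$ and reduces to $\mathcal{E}(\hat\alpha)$, where
\begin{equation}
\mathcal{E}(t)=\prod_{i}\sum_{j<p/2}\frac{t_i^jX_i^{2j}}{j!},\qquad \mathcal{E}(t+s)=\mathcal{E}(t)\mathcal{E}(s)\quad\text{in }R.
\end{equation}

\emph{Step 2: reduction of the amplitudes.} A state $\psi$ defines the functional $\kappa(g)=\sum_u\overline{\psi(u)}g(u)$. Rescale $\psi$ so that all $\kappa(\xi_l)$ lie in $\mathcal{O}$ and one of them equals $1$. Then $\kappa$ induces a non-zero functional $\bar\kappa:R\to\mathbb{K}$. For vectors $l$ of non-negative integers, define the polynomials $A_l(t)=\bar\kappa(X^l\mathcal{E}(t))$. They lie in $U$ and have degree at most $(p-1-l_i)/2$ in $t_i$. Their Taylor expansion is
\begin{equation}\label{taylor}
A_l(t+s)=\sum_{j:\ j_i<p/2}A_{l+2j}(t)\,\frac{s^j}{j!}.
\end{equation}
By eqs.~(\ref{MUB}) and (\ref{exp}), the function $b\mapsto\sqrt d\,\<\psi|e_{\alpha,b}\>$ lies in $\mathcal{A}$ and reduces to
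\begin{equation}\label{amp}
\sum_lA_l(\hat\alpha)\frac{X^l}{l!}\in R.
\end{equation}
This element is non-zero, since $\bar\kappa\neq0$ and $\mathcal{E}(\hat\alpha)$ is invertible. Choose $\varepsilon$ with minimal $|\varepsilon|$ such that $A_\varepsilon$ is not the zero polynomial, and put $A=A_\varepsilon$. Primes denote the same objects for the second state.

\emph{Step 3: orders of vanishing.} Suppose that the basis $\alpha$ distinguishes the states. Their amplitude functions have zero product, so the same is true of the two elements (\ref{amp}) in $R$. Let $X^l$ and $X^{l'}$ be the lowest monomials of these elements in the graded lexicographic order. Their product cannot cancel against other terms. Hence, $l_i+l_i'\geq p$ for some $i$.

Let $m$ be the order of vanishing of $A$ at $\hat\alpha$. By eq.~(\ref{taylor}), $A_{\varepsilon+2j}(\hat\alpha)\neq0$ for some $j$ with $|j|=m$, so
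\begin{equation}\label{lm}
|l|\leq|\varepsilon|+2m.
\end{equation}
Now write $l=\delta+2q$ with $\delta\in\{0,1\}^n$. Since $A_l(\hat\alpha)\neq0$, eq.~(\ref{taylor}) shows that $A_\delta$ is not the zero polynomial. Thus $|\delta|\geq|\varepsilon|$, and eq.~(\ref{lm}) gives $|q|\leq m$. In particular, $l_i\leq1+2m$, and likewise $l_i'\leq1+2m'$. As $p$ is odd, $m+m'\geq(p-1)/2$.

If $\varepsilon$ or $\varepsilon'$ is non-zero, then $f=AA'$ has degree at most $p-2$ in some variable, and we take $\mu=(p-1)/2$. If $\varepsilon=\varepsilon'=0$, then eq.~(\ref{lm}) gives $2(m+m')\geq|l|+|l'|\geq p$, and we take $\mu=(p+1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
For a pair $(f,\mu)$ provided by Lemma 2, let $\mathcal{Z}$ be the set of all $\alpha\in\F_d$ such that $f$ vanishes to order at least $\mu$ at $\hat\alpha$. We first show that
\begin{equation}\label{Z}
|\mathcal{Z}|<2d/p.
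\end{equation}
The bijection $\alpha\mapsto\alpha^p$ permutes the coordinates of $\hat\alpha$ cyclically. If $\mu=(p-1)/2$, we may thus assume that the variable of degree at most $p-2$ is $t_{n-1}$. The polynomial $f(t,t^p,\ldots,t^{p^{n-1}})$ is non-zero, because all individual degrees of $f$ are smaller than $p$. It has a root of multiplicity at least $\mu$ at each element of $\mathcal{Z}$. Its degree is at most $d-1$, and at most $d-1-d/p$ if $\mu=(p-1)/2$. In both cases, the degree is smaller than $2\mu d/p$, which proves eq.~(\ref{Z}).

(i) Let $p$ be odd. No pair of states is distinguished by all $d+1$ bases, by eq.~(\ref{sumrule}). After a Clifford transformation, we may assume that the computational basis does not distinguish a given pair. Then fewer than $2d/p$ bases do, by Lemma 2 and eq.~(\ref{Z}). On the other hand, the vectors $\sum_{u\in\F_p}|u\>$ and $\sum_{u\in\F_p}\omega^u|u\>$ are distinguished by all $d/p$ bases with $\mathrm{tr}\,\alpha=0$. Indeed, their supports in such a basis are $\{b:\mathrm{tr}\,b=0\}$ and $\{b:\mathrm{tr}\,b=1\}$.

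For $p=2$, the proof of Theorem 1 shows that any $d/2$ of the $w_\alpha$ add up to at most $h_{d/2}=d-1$. Hence, every set of more than $d/2$ bases is overlapping. The pair from Appendix A(ii) is distinguished by $d/2$ bases.

(ii) A single basis is not overlapping, so (i) gives $\nu(p)=2$. If $n\geq2$, then $d/p\geq2$, so some two bases are not overlapping. By 2-transitivity, no two bases are.

(iii) It suffices to find a subset of $\F_d$ that is contained in none of the sets $\mathcal{Z}$. Put $r=\dim U=[(p+1)/2]^n$. The Taylor coefficients at the points $\hat\alpha$ define $dr\leq d^2$ linear functionals on $U$. Those that vanish on a non-zero $A$ are exactly the ones lying in the span of some $r-1$ or fewer of them. There are therefore at most $d^{2r}$ vanishing patterns. Orders of vanishing add under multiplication, so $\mathcal{Z}$ is determined by $\mu$ and the patterns of $A$ and $A'$. This leaves at most $2d^{4r}$ sets $\mathcal{Z}$.

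Draw $12nr$ elements of $\F_d$ uniformly and independently. By eq.~(\ref{Z}), the probability that they all lie in one set $\mathcal{Z}$ is at most
\begin{equation}
2p^{4nr}(2/p)^{12nr}\leq2(2/p)^{nr}\leq8/9,
\end{equation}
where we used $(p/2)^{11}\geq p^4$ for $p\geq3$, and $nr\geq2$. This proves the first bound.

For the second bound, take a basis $\beta_1,\ldots,\beta_n$ of $\F_d$ over $\F_p$ and a subset $Y\subset\F_p$ with $|Y|=2n$. Let $S=\{\sum_jz_j\beta_j:z\in Y^n\}$. The substitution $t_i=\sum_jz_j\beta_j^{p^i}$ is invertible over $\mathbb{K}$, since its Moore determinant is non-zero. It maps $Y^n$ onto $\{\hat\alpha:\alpha\in S\}$. By the Schwartz--Zippel lemma with multiplicities \cite{DKSS}, the orders of vanishing of a non-zero polynomial on $Y^n$ add up to at most $|Y|^{n-1}$ times its total degree. Thus, $S\subset\mathcal{Z}$ would imply $2n\mu\leq\deg f$. However, $\deg f\leq n(p-1)$, with strict inequality if $\mu=(p-1)/2$. Hence, $S$ is overlapping.
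\end{proof}

\end{document}
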